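\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theoAlph}{Theorem}
\renewcommand{\thetheoAlph}{\Alph{theoAlph}}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Y}{\mathbb Y}
\newcommand{\PP}{\mathbb P}
\newcommand{\calO}{\mathcal O}
\newcommand{\calL}{\mathcal L}
\newcommand{\bT}{\mathbf T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}

\title{Vertex model construction of interpolation Macdonald and $q$-Whittaker polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a Yang--Baxter integrable vertex model whose partition function is Macdonald's tableau sum with an arbitrary weight attached to every letter in every box. Suitable choices of the rows of the model give the interpolation Macdonald polynomials of Knop and Sahi and the type $BC_n$ polynomials of Okounkov. After specializing $t$, other choices give factorial Schur polynomials and interpolation $q$-Whittaker polynomials. Thus the coexistence of a vertex model and a vanishing property is not special to the Schur and $q$-Whittaker levels, which answers a question of Korotkikh. We also obtain analogues of quantum immanants for independent parameters $q$ and $t$.
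\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}

\emph{Interpolation symmetric polynomials} are inhomogeneous symmetric polynomials $F_\lambda$ of degree $|\lambda|$ which vanish at a point attached to a partition $\mu$ unless $\lambda\subset\mu$. Such families are rare, and they have been classified in two settings. When the $k$th coordinate of the point depends on $\mu_k$, Okounkov \cite{Ok97} found factorial monomial polynomials, factorial Schur polynomials, and interpolation Macdonald polynomials \cite{Kn96}, \cite{S96}, \cite{Ok96b} with their degenerations. When it depends on $\mu_k-\mu_{k+1}$ and there are at least three variables, Korotkikh \cite{Kor22} found interpolation $q$-Whittaker polynomials and one degeneration of them.

Factorial Schur polynomials \cite{BMN14} and interpolation $q$-Whittaker polynomials \cite{Kor22} come from integrable vertex models, and their vanishing can be seen from these models. It is asked in \cite[Section 1.1]{Kor22} whether this is an accident of the Schur and $q$-Whittaker levels or the sign of something more general. In this work we show that it is not an accident. We describe one vertex model, depending on both Macdonald parameters $q,t$, from which every family in the two classifications is obtained directly or by a specialization or a limit.

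Let us compare this with earlier work. The homogeneous Macdonald polynomials have vertex models on a cylinder \cite{CdGW15}, \cite{BW19} and on a cone \cite{GG23}. The conic lattice was introduced by Garbali and Zinn-Justin \cite{GZJ21}, and Garbali and Gunna \cite{GG23} expressed its partition function through shuffle products and skew Macdonald functions. For the Knop--Sahi polynomials there is a formula in terms of signed multiline queues \cite{BDW25}. Finally, Okounkov \cite{Ok00} obtained interpolation Macdonald polynomials by specializing certain sums of Bethe ansatz type, which he described as an elementary imitation of the $R$-matrix construction of quantum immanants.

Our proofs start from the cone of \cite{GZJ21}, \cite{GG23} and add three ingredients. We cut the cone by additional rows, which turns Okounkov's sums into actual traces of products of $R$-matrices. We show that at the contents of a Young diagram, where the conic weights are in general singular, the cone collapses to a smaller lattice with regular weights. And we identify interpolation $q$-Whittaker polynomials with flagged tableau sums that this lattice can produce.

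The construction has limits. It does not give the second sequence of parameters of the spin $q$-Whittaker polynomials from \cite{Kor22}, nor the elliptic interpolation functions of \cite{Rai04}. The cases $t=q$, $t=1$ and $t=0$ are specializations of the normalized partition function, and not of the individual weights.

\subsection{A vertex model for tableau sums}

The edges of our model carry colors $1,\dots,N$, each declared bosonic or fermionic, and $V$ denotes the vector space with this set of colors as a basis. Let $\lambda$ be a partition with $m$ boxes and $\ell$ rows. To every box $s=(i,j)$ we attach a vertical line with the rapidity
$$
u_s=q^{j-1}t^{1-i}.
$$
The lines are arranged by reading the columns of $\lambda$ from left to right, and each column from bottom to top. Going upwards, the lines first cross several horizontal rows, whose explicit weights are given in \eqref{Lweights}. Next, the $\ell$ lines attached to the last boxes of the rows of $\lambda$ move to the left of all other lines, with an $R$-matrix at each crossing. These $\ell$ lines then pass through a triangle of $R$-matrices which antisymmetrizes them. Finally, the top of the lattice is glued to its bottom, position by position. The partition function has the form $Z_\lambda=\tr_{V^{\otimes m}}(Y_\lambda D)$, where $D$ is the contribution of the rows and $Y_\lambda$ is a product of $R$-matrices.

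To the rows we associate a tuple of polynomials $(\Lambda_1(u),\dots,\Lambda_N(u))$, called their \emph{weight}. Let $\psi_T(q,t)$ be the coefficient of a semistandard tableau $T$ in the Macdonald polynomial $P_\lambda$.

\begin{theoAlph}[Theorem \ref{mainTheo} in the text]
If all colors are bosonic, then
$$
Z_\lambda=\prod_{(i,j)\in\lambda}\frac{1-q^{\lambda_i-j}t^{\lambda'_j-i+1}}{q^{j-1}-t^i}\ \sum_{T}\psi_T(q,t)\prod_{s\in\lambda}\Lambda_{T(s)}(u_s),
$$
where the sum is over semistandard tableaux of shape $\lambda$ with entries $1,\dots,N$.
\end{theoAlph}

The values $\Lambda_c(u_s)$ can be prescribed arbitrarily by a choice of the rows, see Corollary \ref{anyWeight}. The version in the text also allows fermionic colors, which behave as plethystically negative letters.

\subsection{Interpolation polynomials as partition functions}

Let $f(u)=f_0+f_+u+f_-u^{-1}$ be a non-constant Laurent polynomial.

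\begin{theoAlph}[Theorem \ref{MacTheo} in the text]
For a suitable choice of at most $2n$ rows, the model with $n$ bosonic colors gives, up to an explicit factor, a symmetric polynomial $I_\lambda(x_1,\dots,x_n\mid f)$ with the top homogeneous component $P_\lambda(x;q,t)$ such that
$$
I_\lambda\bigl(f(q^{\mu_1}),f(q^{\mu_2}t^{-1}),\dots,f(q^{\mu_n}t^{1-n})\mid f\bigr)=0\qquad\text{unless}\ \lambda\subset\mu.
$$
\end{theoAlph}

For $f(u)=u$ this is the Knop--Sahi polynomial, and for $f_+f_-\neq0$ it is the $BC_n$ interpolation polynomial. In the first case the rows can be replaced by an arbitrary polynomial representation of the quantum group of $\mathfrak{gl}_n$. This leads to an analogue of the quantum immanants of \cite{Ok96a}, \cite{JLM24}, in which the quantum group has the parameter $t$, while $q$ appears only in the rapidities.

\begin{theoAlph}[Theorem \ref{centralTheo} in the text]
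There is an explicit partial trace of a product of $R$-matrices and $L$-operators which acts on the irreducible polynomial representation with the highest weight $\rho$ by the scalar $I_\lambda(t^{1-n-\rho_1},t^{2-n-\rho_2},\dots,t^{-\rho_n}\mid u)$.
\end{theoAlph}

The polynomials from \cite{Kor22} depend on $n$ free parameters $a_1,\dots,a_n$ and are not limits of the polynomials $I_\lambda$. They appear when fermionic colors are switched on.

\begin{theoAlph}[Theorem \ref{WhitTheo} in the text]
For a suitable choice of $n-1$ rows, the normalized partition function of the model with $n$ bosonic and $n$ fermionic colors has a limit as $t\to0$. The limit is a symmetric polynomial with the top homogeneous component $P_\lambda(x;q,0)$, which vanishes at
$$
(a_1q^{\mu_1-\mu_2},a_2q^{\mu_2-\mu_3},\dots,a_nq^{\mu_n})
$$
unless $\lambda\subset\mu$. Hence it is the interpolation $q$-Whittaker polynomial.
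\end{theoAlph}

The proof also gives a vertex operator formula for these polynomials, see \eqref{vertexOperator}.

\subsection{Layout of the paper}
Section \ref{weights-sect} introduces the vertex weights and the row operators. In Section \ref{cone-sect} we compute the partition function of a cone with additional rows for generic rapidities. In Section \ref{young-sect} we specialize the rapidities and prove Theorem A. Section \ref{mac-sect} treats interpolation Macdonald polynomials and the central elements, and Section \ref{whit-sect} treats interpolation $q$-Whittaker polynomials.

\subsection{Notation}
The parameters $q,t$ are independent variables, and all scalars belong to an algebraically closed field containing $\mathbb Q(q,t)$ and the other variables that we use. We identify a partition with its Young diagram, where the box $(i,j)$ lies in row $i$ and column $j$, and rows are counted from the top. The set of partitions with at most $n$ rows is $\Y^n$. We write $\kappa\prec\nu$ if $\nu/\kappa$ is a horizontal strip.

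For Macdonald functions we follow \cite[Chapter VI]{Mac95}. Square brackets denote plethystic substitution, so that $p_r[X-a]=p_r(X)-a^r$. We use the tableau formula $P_{\nu/\kappa}(x)=\sum_T\psi_Tx^T$. Here $\psi_T$ is the product, over the horizontal strips forming $T$, of the coefficients
\begin{equation}\label{psi}
\psi_{\nu/\kappa}=\prod_{1\leq i\leq j\leq L}\frac{\phi(q^{\kappa_i-\kappa_j}t^{j-i})\,\phi(q^{\nu_i-\nu_{j+1}}t^{j-i})}{\phi(q^{\nu_i-\kappa_j}t^{j-i})\,\phi(q^{\kappa_i-\nu_{j+1}}t^{j-i})},\qquad \phi(z)=\frac{(tz;q)_\infty}{(qz;q)_\infty},
\end{equation}
where $L$ is any integer not smaller than the length of $\kappa$, see \cite[VI.6, Example 2 and VI.7]{Mac95}.

\section{Vertex weights and row operators}\label{weights-sect}

In this section we fix the local weights of our models. They are versions of known colored weights, \emph{cf.} \cite{BW18}, \cite{ABW21}, and we derive what we need in order to have consistent conventions.

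\subsection{Hecke algebra and the $R$-matrix}
Let $V$ have the basis $e_1,\dots,e_N$, where each color is either bosonic or fermionic. Define an operator on $V\otimes V$ by
$$
T(e_i\otimes e_j)=\begin{cases}
e_j\otimes e_i, & i<j,\\
t\,e_j\otimes e_i+(1-t)\,e_i\otimes e_j, & i>j,\\
e_i\otimes e_i, & i=j\ \text{bosonic},\\
-t\,e_i\otimes e_i, & i=j\ \text{fermionic}.
\end{cases}
$$
Let $T_k$ denote $T$ acting in the factors $k,k+1$ of $V^{\otimes m}$. These operators define an action of the Hecke algebra $H_m$ with the quadratic relation $(T_k-1)(T_k+t)=0$. Indeed, $V^{\otimes m}$ is a direct sum of modules induced from one-dimensional representations of parabolic subalgebras. We refer to the basis vectors of $V^{\otimes m}$ as words.

Set $\overline T=tT^{-1}=T-(1-t)$ and
$$
\check R(a,b)=aT-b\overline T,\qquad S(a,b)=\frac{\check R(a,b)}{b-ta}.
$$
We view $S(a,b)$ as the crossing of two lines with rapidities $a,b$, which enter in this order and leave in the opposite order. If the incoming colors are $i,j$, the entries of $\check R(a,b)$ are
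$$
\begin{array}{c|cccc}
 & i<j & i>j & i=j\ \text{bosonic} & i=j\ \text{fermionic}\\ \hline
\text{lines keep their colors} & a-b & t(a-b) & a-tb & b-ta\\
\text{lines trade their colors} & (1-t)b & (1-t)a & &
\end{array}
$$
Thus $S(a,b)$ depends only on $a/b$, and it acts by $1$ on the $(-t)$-eigenspace of $T$. It satisfies $S(a,a)=1$, $S(b,a)S(a,b)=1$ and the Yang--Baxter equation \cite{Jim86}
$$
S_1(b,c)S_2(a,c)S_1(a,b)=S_2(a,b)S_1(a,c)S_2(b,c).
$$

Consider a set of $m$ lines with rapidities $u_s$. For an ordering $\pi$ of this set, $u_\pi$ is the corresponding sequence of rapidities. For two orderings we define $S_{\pi\to\pi'}\in H_m$ as the product of the crossings along a shortest sequence of adjacent transpositions taking $\pi$ to $\pi'$. It does not depend on the sequence, and for generic rapidities $S_{\pi'\to\pi''}S_{\pi\to\pi'}=S_{\pi\to\pi''}$.

Let $E_\ell\in H_\ell$ be the nonzero idempotent with $T_kE_\ell=E_\ell T_k=-tE_\ell$ for all $k<\ell$. It equals the triangle of crossings which reverses the order of $\ell$ lines with rapidities $t^{\ell-1},\dots,t,1$. To see this, note that for each $k$ this triangle can be started with the crossing $S_k(ta,a)=(1-T_k)/(1+t)$, and that it acts by $1$ in the representation $T_k\mapsto-t$.

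\subsection{Horizontal lines}
A state of a horizontal line is a tuple $A=(A_1,\dots,A_N)$, where $A_c\in\{0,1\}$ for fermionic $c$. For bosonic $c$ the weights depend only on $t^{A_c}$, and we allow this quantity to be any nonzero scalar. Write $A_{>j}=A_{j+1}+\dots+A_N$, and similarly $A_{<j}$, $A_{\leq j}$, $A_{\geq j}$.

Suppose that a horizontal line with a parameter $w$ and a state $A$ meets a vertical line with a rapidity $u$ and a color $i$. The vertical line leaves with a color $j$, the state changes by adding $1$ to $A_i$ and subtracting $1$ from $A_j$, and the weight of the vertex is
\begin{equation}\label{Lweights}
L_u(A;i,j)=t^{A_{>j}}\times\begin{cases}
w(1-t^{A_j}), & j>i,\\
u(1-t^{A_j}), & j<i,\\
w-ut^{A_i}, & j=i\ \text{bosonic},\\
(-1)^{A_i}(wt^{A_i}-u), & j=i\ \text{fermionic}.
\end{cases}
\end{equation}
Vertices making a fermionic coordinate equal to $2$ are forbidden. If $U$ is the span of the states, these weights define an operator $L(u):U\otimes V\to V\otimes U$. Let
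$$
\calL(u_1,\dots,u_m):U\otimes V^{\otimes m}\to V^{\otimes m}\otimes U
$$
be the operator obtained by crossing $m$ vertical lines from left to right.

\begin{prop}\label{RLL}
We have $\check R(u_1,u_2)\,\calL(u_1,u_2)=\calL(u_2,u_1)\,\check R(u_1,u_2)$, where $\check R$ acts in $V\otimes V$.
\end{prop}
\begin{proof}
First we replace $U$ by $V^{\otimes J}$ and $L(u)$ by
\begin{equation}\label{Lhecke}
w\bT^+-ut^J\bT^-,\qquad \bT^\pm=T_1^{\pm1}T_2^{\pm1}\cdots T_J^{\pm1}.
\end{equation}
For signs $\epsilon,\epsilon'$ set $X^{\epsilon\epsilon'}=(T_2^{\epsilon'}\cdots T_{J+1}^{\epsilon'})(T_1^{\epsilon}\cdots T_J^{\epsilon})$. Then
$$
\calL(u_1,u_2)=w^2X^{++}-wt^J(u_2X^{+-}+u_1X^{-+})+u_1u_2t^{2J}X^{--}.
$$
Below $T$ stands for $T_1$ on the left of $X^{\epsilon\epsilon'}$ and for $T_{J+1}$ on the right. The braid relations give $TX^{\epsilon\epsilon}=X^{\epsilon\epsilon}T$ and $TX^{-+}=X^{+-}T$, and hence $\overline TX^{+-}=X^{-+}\overline T$. It remains to check that
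$$
(u_1T-u_2\overline T)(u_2X^{+-}+u_1X^{-+})=(u_1X^{+-}+u_2X^{-+})(u_1T-u_2\overline T).
$$
The coefficients of $u_1^2$ and $u_2^2$ agree by the last two relations. The coefficients of $u_1u_2$ agree by the same relations together with $T-\overline T=1-t$.

Since $\bT^\pm T_k=T_{k+1}\bT^\pm$ for $k<J$, the operator \eqref{Lhecke} descends to the quotient of $V^{\otimes J}$ by the images of all $T_k-1$. In this quotient the letters commute and the square of a fermionic letter is zero. So it has a basis indexed by nonnegative integer states $A$ with the sum $J$.

We compute $\bT^+$ on $A\otimes e_i$ by representing $A$ with an increasing word. The color $j>i$ comes out with the coefficient $t^{A_{>j}}(1-t^{A_j})$. The color $i$ comes out with the coefficient $t^{A_{>i}}$, multiplied by $(-t)^{A_i}$ if $i$ is fermionic. Similarly, we compute $\bT^-$ using a decreasing word. The color $j<i$ comes out with the coefficient $t^{-A_{<j}}(1-t^{-A_j})$, and the color $i$ with the coefficient $t^{-A_{<i}}$, multiplied by $(-t)^{-A_i}$ if $i$ is fermionic. Hence \eqref{Lhecke} has the entries \eqref{Lweights}.

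This proves the claim for all nonnegative integer states. Each matrix element of the claim is a polynomial identity in the bosonic quantities $t^{A_c}$, so it holds for all their values.
\end{proof}

\subsection{Row operators}
By a \emph{row operator of weight} $\Lambda=(\Lambda_1(u),\dots,\Lambda_N(u))$ we mean a family of operators $D(u_1,\dots,u_m)$ on $V^{\otimes m}$, polynomial in the rapidities, with two properties:
\begin{enumerate}
\item[(D1)] $S_{\pi\to\pi'}D(u_\pi)=D(u_{\pi'})S_{\pi\to\pi'}$ for all orderings $\pi,\pi'$;
\item[(D2)] every word $e_{c_1}\otimes\dots\otimes e_{c_m}$ with $c_1\leq\dots\leq c_m$ is an eigenvector of $D(u_1,\dots,u_m)$ with the eigenvalue $\prod_k\Lambda_{c_k}(u_k)$.
\end{enumerate}
A product of row operators is a row operator, and the weights multiply. The simplest example is a \emph{twist} $\diag(y_1,\dots,y_N)^{\otimes m}$, whose weight is constant.

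Say that a color $j$ is \emph{empty} in a state $A$ if $A_j=0$. Say that it is \emph{full} if it is fermionic and $A_j=1$, or bosonic and $A_j=-1$. We call $A$ \emph{extremal} if for some $c$ all colors $j<c$ are full and all colors $j>c$ are empty.

\begin{prop}\label{extremal}
If $A$ is extremal, then $\langle A|\calL(u_1,\dots,u_m)|A\rangle$ is a row operator of weight $\Lambda_i(u)=L_u(A;i,i)$.
\end{prop}
\begin{proof}
Property (D1) follows from Proposition \ref{RLL}. For (D2), consider a configuration of nonzero weight, and let $A'$ be the state after $k$ vertical lines. A coordinate cannot pass from $0$ to $-1$, because of the factor $1-t^{A_j}$ in \eqref{Lweights}. So $A_j'\geq A_j$ for empty colors. For the same reason $A'_j\leq A_j$ for full bosonic colors, since the line must return to the state $A$. For full fermionic colors this inequality is automatic. As the sum of the coordinates is preserved, we get
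\begin{equation}\label{dominance}
A'_{\leq r}-A_{\leq r}\leq0\qquad\text{for all}\ r.
\end{equation}
This says that the first $k$ outgoing colors include at least as many colors $\leq r$ as the first $k$ incoming ones. The outgoing word is a rearrangement of the incoming word, so if the latter is increasing, they coincide. The state then equals $A$ along the whole line.
\end{proof}

From now on a \emph{row} of a vertex model is a horizontal line with the same extremal state at both ends.

\begin{cor}\label{anyWeight}
Suppose that there are $n$ colors, all bosonic, and set $\Pi(u)=\prod_{k=1}^{n-1}(t^k-u)$. For any scalars $y_i$ and nonzero scalars $\gamma_{i,k}$ there is a product of $dn$ rows and a twist with the weight
$$
\Lambda_i(u)=\Pi(u)^d\,y_i\prod_{k=1}^d(1-\gamma_{i,k}t^{i-n}u).
$$
\end{cor}
\begin{proof}
We may assume that $d=1$. For $c=1,\dots,n$ take the row with $w=t^{n-c}$, where the colors below $c$ are full, the colors above $c$ are empty, and $t^{A_c}=\gamma_{c,1}$. Up to a nonzero factor independent of $u$, the $i$th component of its weight is $t^{n-c}-u$ for $c<i$, is $1-\gamma_{i,1}t^{i-n}u$ for $c=i$, and is $t^{n-c+1}-u$ for $c>i$. Multiply these over $c$ and correct the constants by a twist.
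\end{proof}

Note that $\Pi$ does not vanish at the points $q^{j-1}t^{1-i}$ with $i,j\geq1$. So by polynomial interpolation the values of the $\Lambda_i$ at finitely many of these points can be chosen arbitrarily.

\section{Partition function on a cone}\label{cone-sect}

In this section the rapidities are independent variables. The lattice we study is the cone of \cite{GZJ21}, \cite{GG23} with a row operator inserted.

\subsection{The square grid}
Add an auxiliary fermionic color $0$, smaller than all the others. Consider the $m\times m$ grid whose vertical lines go up and have rapidities $u_1,\dots,u_m$ from left to right, and whose horizontal lines go right and have rapidities $v_1,\dots,v_m$ from top to bottom. The vertices have the weights $S(v_i,u_j)$. Put the color $0$ on the left and top boundaries. The partition functions with the given colors on the other two boundaries form an operator $\calO(u,v)$ on $V^{\otimes m}$. It maps the bottom word, read from left to right, to the right word, read from top to bottom.

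\begin{lem}\label{gridLemma}
The operator $\calO(u,v)$ has the following properties.
\begin{enumerate}
\item It is the action of an element of $H_m$ which does not depend on $V$.
\item We have $\calO(u_{\pi'},v)S_{\pi\to\pi'}=\calO(u_\pi,v)$ and $S_{\pi\to\pi'}\calO(u,v_\pi)=\calO(u,v_{\pi'})$, where the crossings are taken with the rapidities $u$ and $v$ respectively.
\item If $u_m=v_m$, then $\calO(u,v)=\calO(u_1,\dots,u_{m-1},v_1,\dots,v_{m-1})\otimes1$.
\item If $c$ is bosonic, then $\calO(u,v)$ multiplies $e_c^{\otimes m}$ by
$$
\frac{(1-t)^m\prod_ju_j\prod_{i<j}(u_i-tu_j)(v_j-tv_i)}{\prod_{i,j}(u_j-tv_i)}.
$$
\end{enumerate}
\end{lem}
\begin{proof}
(1) The grid is an element of $H_{2m}$, and $\calO$ is its diagonal block on $e_0^{\otimes m}\otimes V^{\otimes m}$. Expand this element in $H_{2m}=\bigoplus_wT_w(H_m\otimes H_m)$, where $w$ runs over the minimal coset representatives. Since $0$ is the smallest color, $T_w$ acts on $e_0^{\otimes m}\otimes V^{\otimes m}$ by shuffling the factors. So only $w=1$ contributes, and the first copy of $H_m$ acts through $T_k\mapsto-t$.

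(2) Move a crossing through the grid by the Yang--Baxter equation. On the left or top boundary it only meets the color $0$, and there it acts by $1$.

(3) The bottom right vertex is $S(u_m,u_m)=1$. So the last tensor factor passes unchanged, while the two remaining half-lines merge into one line crossing the other $2m-2$ lines. By the Yang--Baxter equation we pull this line over the remaining grid to its top left side. There it only meets the color $0$ and contributes $1$.

(4) After multiplication by $\prod_{i,j}(u_j-tv_i)$ the eigenvalue becomes a homogeneous polynomial $Q$ of degree $m^2$. By (2), the product $Q\prod_{i<j}(u_j-tu_i)(v_i-tv_j)$ is symmetric in $u$ and in $v$. Hence $Q$ is divisible by $\prod_{i<j}(u_i-tu_j)(v_j-tv_i)$. In each configuration the $j$th column has a vertex with the color $c$ below and the color $0$ above, so $Q$ is also divisible by $u_j$. This determines $Q$ up to a constant, which is found from $\calO(u,u)=1$.
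\end{proof}

\subsection{The trace formula}
Let $B$ be a set of $m$ lines with rapidities $u_s$ and a fixed ordering $\pi$. Put $v_s=u_s/q$ and $\calO_B=\calO(u_\pi,v_\pi)$. The crossings $S_{\pi\to\pi'}$ are now the same for $u$ and for $v$. For a subset $B'\subset B$ with the induced ordering, let $\calO_{B'}^{(c)}$ be the eigenvalue of $\calO_{B'}$ on $e_c\otimes\dots\otimes e_c$. Define
$$
\zeta(r)=\frac{(1-qr)(1-r/t)}{(1-r)(1-qr/t)},\qquad \omega(r)=\omega(1/r)=\frac{(1-tr)(1-r/t)}{(1-tr/q)(1-qr/t)},\qquad\theta=\frac{1-t}{1-t/q}.
$$
For a \emph{coloring} $\sigma:B\to\{1,\dots,N\}$ set
$$
W(\sigma)=\prod_{\sigma(s)<\sigma(s')}\zeta(u_{s'}/u_s)\prod_{\{s,s'\}:\ \sigma(s)=\sigma(s')}\omega(u_{s'}/u_s),
$$
where the second product is over unordered pairs of distinct elements.

\begin{prop}\label{coneTrace}
For any row operator $D$ of weight $\Lambda$ we have
\begin{equation}\label{coneFormula}
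\tr\bigl(\calO_B\,D(u_\pi)\bigr)=\sum_\sigma\ \prod_{c=1}^N\calO^{(c)}_{\sigma^{-1}(c)}\prod_{\sigma(s)<\sigma(s')}\zeta(u_{s'}/u_s)\ \prod_{s\in B}\Lambda_{\sigma(s)}(u_s).
\end{equation}
If all colors are bosonic, the right-hand side equals $\theta^m\sum_\sigma W(\sigma)\prod_s\Lambda_{\sigma(s)}(u_s)$.
\end{prop}

When $D$ is a twist, this is a form of the shuffle product formula of \cite{GG23}. The basis used in the proof goes back to the $F$-basis of \cite{MS96}.

\begin{proof}
\textbf{Step 1:} We construct two dual bases. For a coloring $\sigma$, let $\pi^+$ and $\pi^-$ list the lines by increasing and by decreasing color, with ties ordered as in $\pi$. Let $e^\pm_\sigma$ be the corresponding increasing and decreasing words, and set
$$
|\sigma\rangle=S_{\pi^+\to\pi}\,|e^+_\sigma\rangle,\qquad\langle\sigma|=\langle e^-_\sigma|\,S_{\pi\to\pi^-}.
$$
A different order of the ties only multiplies these vectors by nonzero scalars. We claim that
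\begin{equation}\label{pairing}
\langle\sigma|\tau\rangle=\delta_{\sigma,\tau}\prod_{\sigma(s)<\sigma(s')}\frac{u_s-u_{s'}}{u_{s'}-tu_s}.
\end{equation}
The pairing is zero unless $\sigma$ and $\tau$ use each color equally often, so assume that they do. Break the ties of $\tau$ by decreasing $\sigma$, the ties of $\sigma$ by increasing $\tau$, and all remaining ties by $\pi$. In passing from the first ordering to the second, the pairs of lines that cross are exactly those with $\tau(s)<\tau(s')$ and $\sigma(s)<\sigma(s')$. A crossing creates at most one inversion in a word. The word $e^+_\tau$ has no inversions, and the number of inversions of $e^-_\sigma$ is the number of pairs with $\tau(s)<\tau(s')$. So the pairing can be nonzero only if $\tau(s)<\tau(s')$ implies $\sigma(s)<\sigma(s')$, which forces $\sigma=\tau$. In that case each crossing must create an inversion, and \eqref{pairing} follows from the table of weights.

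Thus the vectors $|\sigma\rangle$ form a basis. By (D1) and (D2) they are eigenvectors of $D(u_\pi)$ with the eigenvalues $\prod_s\Lambda_{\sigma(s)}(u_s)$. It remains to compute $\langle\sigma|\calO_B|\sigma\rangle/\langle\sigma|\sigma\rangle$.

\textbf{Step 2:} By part (2) of Lemma \ref{gridLemma},
$$
\langle\sigma|\calO_B|\sigma\rangle=\langle e^-_\sigma|\,\calO(u_{\pi^+},v_{\pi^-})\,|e^+_\sigma\rangle.
$$
Let $c$ be the smallest color of $\sigma$, and let $k$ be its multiplicity. The $k$ paths of color $c$ enter through the first $k$ columns, move up and right, and leave through the lowest $k$ rows. So they stay in these rows and fill all their horizontal edges to the right of column $k$. Therefore the bottom left $k\times k$ block contributes $\calO^{(c)}_{\sigma^{-1}(c)}$. In the block to its right all lines keep their colors, and each vertex contributes $(v_s-u_{s'})/(u_{s'}-tv_s)$. The block above it contains only the color $0$ and contributes $1$. The top right block has the same form as the whole grid, so by induction
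$$
\langle\sigma|\calO_B|\sigma\rangle=\prod_c\calO^{(c)}_{\sigma^{-1}(c)}\prod_{\sigma(s)<\sigma(s')}\frac{u_s-qu_{s'}}{qu_{s'}-tu_s}.
$$
Dividing by \eqref{pairing} we get \eqref{coneFormula}. Finally, for bosonic $c$ part (4) of Lemma \ref{gridLemma} gives $\calO^{(c)}_{B'}=\theta^{|B'|}\prod_{\{s,s'\}\subset B'}\omega(u_{s'}/u_s)$.
\end{proof}

\section{The vertex model of a Young diagram}\label{young-sect}

\subsection{The model and its partition function}
Fix a partition $\lambda$ with $m$ boxes and $\ell$ rows, and put $u_{(i,j)}=q^{j-1}t^{1-i}$. Let $\pi$ list the boxes column by column from left to right, with each column read from bottom to top. We call the boxes $(i,\lambda_i)$ \emph{final}. Let $\pi'$ be obtained from $\pi$ by moving the final boxes to the front, preserving the order among the final boxes and among the others. Define
$$
Y_\lambda=E_\ell\,S_{\pi\to\pi'},\qquad Z_\lambda(D)=\tr_{V^{\otimes m}}\bigl(Y_\lambda\,D(u_\pi)\bigr),
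$$
where $E_\ell$ acts in the first $\ell$ factors. Within a column the final boxes already come first. So $S_{\pi\to\pi'}$ only crosses boxes from different columns, and all its weights are finite. For example,
$$
Y_{(3)}=S_1(1,q^2)S_2(q,q^2),\qquad Y_{(2,1)}=E_2\,S_2(1,q),\qquad Y_{(1,1,1)}=E_3.
$$

For a skew shape $\nu/\kappa$ set $\chi_c(\nu/\kappa)=P_{\nu/\kappa}[1]$ if $c$ is bosonic and $\chi_c(\nu/\kappa)=(-1)^{|\nu/\kappa|}P_{\nu/\kappa}[-1]$ if $c$ is fermionic. Define
$$
\PP_\lambda(\Lambda)=\sum_{\varnothing=\lambda^0\subset\lambda^1\subset\dots\subset\lambda^N=\lambda}\ \prod_{c=1}^N\Bigl(\chi_c(\lambda^c/\lambda^{c-1})\prod_{s\in\lambda^c/\lambda^{c-1}}\Lambda_c(u_s)\Bigr).
$$
If all colors are bosonic, this is the sum $\sum_T\psi_T\prod_s\Lambda_{T(s)}(u_s)$ over semistandard tableaux.

\begin{theo}\label{mainTheo}
For any row operator $D$ of weight $\Lambda$ we have
$$
Z_\lambda(D)=\mathcal N_\lambda\,\PP_\lambda(\Lambda),\qquad \mathcal N_\lambda=\prod_{(i,j)\in\lambda}\frac{1-q^{\lambda_i-j}t^{\lambda'_j-i+1}}{q^{j-1}-t^i}.
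$$
\end{theo}

For the proof we introduce a new variable $p$, substitute
\begin{equation}\label{deformed}
u_{(i,j)}=q^{j-1}p^{1-i}
\end{equation}
into \eqref{coneFormula} with $B=\lambda$, and let $p\to t$. We treat the two sides separately.

\subsection{Collapse of the cone}

\begin{lem}\label{collapse}
With the rapidities \eqref{deformed}, the element $\calO_\lambda\in H_m$ is regular at $p=t$, and its value there is $C_\lambda Y_\lambda$ for some $C_\lambda\in\mathbb Q(q,t)$.
\end{lem}
\begin{proof}
We take $V$ with at least $m$ colors, so that $H_m$ acts faithfully. By part (2) of Lemma \ref{gridLemma} we have $\calO_\lambda=\calO(u_{\pi'},v_\pi)S_{\pi\to\pi'}$. Since $v_{(i,j)}=u_{(i,j-1)}$ for $j\geq2$, the last $m-\ell$ entries of $u_{\pi'}$ and of $v_\pi$ coincide. So part (3) gives
$$
\calO_\lambda=\bigl(\calO(u',v')\otimes1\bigr)\,S_{\pi\to\pi'},
$$
where $u'$ consists of the rapidities of the final boxes and $v'=(q^{-1}p^{1-\ell},\dots,q^{-1}p^{-1},q^{-1})$. The two terms of each denominator $u'_j-tv'_i$ contain different powers of $q$. Hence $\calO(u',v')$ is regular at $p=t$, and the same holds for any reordering of $v'$. If $v''$ is obtained from $v'$ by swapping the entries $k$ and $k+1$, then part (2) reads
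$$
\check R_k(v'_k,v'_{k+1})\,\calO(u',v')=(v'_{k+1}-tv'_k)\,\calO(u',v'').
$$
At $p=t$ the right-hand side vanishes and $\check R_k(v'_k,tv'_k)=(1-t)v'_k(T_k+t)$. So the value of $\calO(u',v')\in H_\ell$ is annihilated by all $T_k+t$, and it is a multiple of $E_\ell$.
\end{proof}

\subsection{Tableau weights}
The fact that the products $W(\sigma)$ specialize to Macdonald's tableau coefficients is known, see \cite{Ok00}, \cite{FHSSY10}, \cite{GG23}. We include a proof of the exact statement that we need.

\begin{lem}\label{tableauLimit}
There is a nonzero $K_\lambda\in\mathbb Q(q,t)$ such that, with the rapidities \eqref{deformed}, every coloring $\sigma$ of $\lambda$ satisfies
$$
\lim_{p\to t}W(\sigma)=\begin{cases}K_\lambda\psi_\sigma, &\text{if $\sigma$ is a semistandard tableau},\\ 0, &\text{otherwise}.\end{cases}
$$
\end{lem}
\begin{proof}
\textbf{Step 1:} Since $\zeta(1/q)=0$, we have $W(\sigma)=0$ unless $\sigma$ weakly increases along the rows. Assume that it does. At $p=t$ the factors of $W(\sigma)$ have the following zeros and poles, and no others:
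\begin{itemize}
\item a simple zero for each vertical pair with $\sigma(i,j)\geq\sigma(i+1,j)$;
\item a simple pole for each diagonal pair with $\sigma(i,j)\geq\sigma(i+1,j+1)$.
\end{itemize}
Fix $i$. As the rows weakly increase, a pole at $j$ forces zeros at both $j$ and $j+1$. So for this $i$ either there are no zeros and no poles, or there are more zeros than poles. Therefore $W(\sigma)\to0$ unless $\sigma$ is semistandard, and in the latter case all factors are finite and nonzero at $p=t$.

\textbf{Step 2:} Now let $p=t$. For $\kappa\prec\nu$ set
$$
W(\nu/\kappa)=\prod_{s\in\kappa,\ s'\in\nu/\kappa}\zeta(u_{s'}/u_s)\prod_{\{s,s'\}\subset\nu/\kappa}\omega(u_{s'}/u_s),\qquad h(\nu/\kappa)=\frac{W(\nu/\kappa)}{\psi_{\nu/\kappa}}.
$$
Suppose that $\nu^+$ is obtained from $\nu$ by adding a box in row $r$, and that $\kappa\prec\nu^+$. Put $y_i=q^{\nu_r}t^{i-r}$ and let $L$ be the length of $\nu^+$. The products along the rows telescope, and we get
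$$
\frac{W(\nu^+/\kappa)}{W(\nu/\kappa)}=\prod_{i=1}^L\frac{(1-qy_i)(1-q^{1-\nu_i}y_i/t)}{(1-qy_i/t)(1-tq^{-\nu_i}y_i)}\cdot\prod_{i=1}^L\frac{1-tq^{-\kappa_i}y_i}{1-q^{1-\kappa_i}y_i}.
$$
Only the last product depends on $\kappa$. In \eqref{psi}, the factors involving both $\nu_r$ and $\kappa$ are $1/\phi(z_i)$ for $i\geq r$ and $1/\phi(t^{-1}z_i^{-1})$ for $i<r$, where $z_i=q^{-\kappa_i}y_i$. When $\nu_r$ increases by one, these are multiplied by $\frac{1-tz_i}{1-qz_i}$ and by $\frac qt\cdot\frac{1-tz_i}{1-qz_i}$ respectively. So $h(\nu^+/\kappa)/h(\nu/\kappa)$ does not depend on $\kappa$, and taking $\kappa=\nu$ we see that it equals $h(\nu^+/\nu)$.

It follows that $h(\nu/\kappa)$ is the product of the one-box values of $h$ along any saturated chain from $\kappa$ to $\nu$. For a tableau $\sigma$, the ratio $W(\sigma)/\psi_\sigma$ is therefore such a product along a saturated chain from $\varnothing$ to $\lambda$. Any two of these chains are connected by swaps of two consecutive boxes lying in different rows and columns. Two such boxes form a horizontal strip, so a swap does not change the product. Hence $W(\sigma)/\psi_\sigma$ depends only on $\lambda$.
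\end{proof}

\subsection{Proof of Theorem \ref{mainTheo}}
To deal with fermionic colors we use the characteristic map. For $g\in H_k$ let $\ch(g)=\sum_\rho\chi^\rho(g)s_\rho$, where the irreducible characters $\chi^\rho$ are labelled so that $\chi^{(k)}$ is $T_i\mapsto1$ and $\chi^{(1^k)}$ is $T_i\mapsto-t$. By Schur--Weyl duality \cite{Jim86}, if all colors are bosonic, then $\ch(g)(y_1,\dots,y_N)$ is the trace of $g\diag(y)^{\otimes k}$. The eigenvalue of $g$ on $e_c^{\otimes k}$ is $\ch(g)[1]$ for bosonic $c$ and $(-1)^k\ch(g)[-1]$ for fermionic $c$.

Take alphabets $X_1,\dots,X_N$, and for a coloring $\sigma$ of $\lambda$ put
$$
F_\sigma=\prod_c\ch\bigl(\calO_{\sigma^{-1}(c)}\bigr)[X_c]\prod_{\sigma(s)<\sigma(s')}\zeta(u_{s'}/u_s).
$$
Order the letters of $X_1,\dots,X_N$ consecutively. Applying the bosonic case of Proposition \ref{coneTrace} with a twist to each factor, we find that $F_\sigma$ is the sum of $\theta^mW(\tilde\sigma)$ times the monomial of $\tilde\sigma$. Here $\tilde\sigma$ runs over the colorings of $\lambda$ by letters such that $\tilde\sigma(s)\in X_{\sigma(s)}$. By Lemma \ref{tableauLimit} and the tableau formula,
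$$
\lim_{p\to t}F_\sigma=\theta^mK_\lambda\prod_cP_{\lambda^c/\lambda^{c-1}}[X_c]
$$
if all the sets $\lambda^c=\{s:\sigma(s)\leq c\}$ are Young diagrams, and the limit is zero otherwise.

Substitute $X_c=1$ for bosonic $c$ and $X_c=-1$ for fermionic $c$, and include the signs from the first paragraph. Then $F_\sigma$ becomes the coefficient of $\prod_s\Lambda_{\sigma(s)}(u_s)$ in \eqref{coneFormula}. Letting $p\to t$ in that identity and using Lemma \ref{collapse}, we obtain
$$
C_\lambda Z_\lambda(D)=\theta^mK_\lambda\PP_\lambda(\Lambda),
$$
where the constants depend neither on $V$ nor on $D$.

To find their ratio, take one fermionic color and $D=1$. Then $Z_\lambda=1$, since $E_\ell$ and all crossings act by $1$. On the other hand, \cite[VI, (6.17)]{Mac95} states that
$$
P_\lambda\Bigl[\frac{1-z}{1-t}\Bigr]=\prod_{(i,j)\in\lambda}\frac{t^{i-1}-q^{j-1}z}{1-q^{\lambda_i-j}t^{\lambda'_j-i+1}}.
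$$
Setting $z=1/t$ and using homogeneity we get $\PP_\lambda=(-1)^mP_\lambda[-1]=\mathcal N_\lambda^{-1}$. Hence $C_\lambda=\theta^mK_\lambda/\mathcal N_\lambda\neq0$, and the theorem follows.\qed

\section{Interpolation Macdonald polynomials}\label{mac-sect}

In this section there are $n$ colors, all bosonic, and $\lambda\in\Y^n$.

\subsection{Symmetry and vanishing}
For a non-constant $f(u)=f_0+f_+u+f_-u^{-1}$ define
\begin{equation}\label{defI}
I_\lambda(x_1,\dots,x_n\mid f)=\sum_T\psi_T\prod_{s\in\lambda}\bigl(x_{T(s)}-f(t^{T(s)-n}u_s)\bigr).
\end{equation}

\begin{theo}\label{MacTheo}
The polynomial $I_\lambda$ has the following properties.
\begin{enumerate}
\item Up to a nonzero factor independent of $x$, it equals $Z_\lambda(D)$, where $D$ is a product of a twist and $2n$ rows. If $f_+f_-=0$, then $n$ rows suffice.
\item It is symmetric, and its top homogeneous component is $P_\lambda(x;q,t)$.
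\item For $\mu\in\Y^n$ it vanishes at $\bigl(f(q^{\mu_1}),f(q^{\mu_2}t^{-1}),\dots,f(q^{\mu_n}t^{1-n})\bigr)$ unless $\lambda\subset\mu$.
\end{enumerate}
\end{theo}

Parts (2) and (3) say that $I_\lambda$ is the interpolation Macdonald polynomial. In other words, they are Okounkov's combinatorial formula \cite{Ok96b}, and the new statement is (1). For completeness we also give short proofs of (2) and (3). The idea to prove the symmetry for generic rapidities comes from \cite{Ok00}, and the argument for (3) is that of \cite[Lemma 4.1]{Ok97}.

\begin{lem}\label{twoColors}
For generic $u_1,\dots,u_m$ the following sum over $\sigma:\{1,\dots,m\}\to\{1,2\}$ is symmetric in $x,y$:
$$
\Phi_m(x,y)=\sum_\sigma W(\sigma)\prod_{\sigma(s)=1}\bigl(x-f(u_s)\bigr)\prod_{\sigma(s)=2}\bigl(y-f(tu_s)\bigr).
$$
\end{lem}
\begin{proof}
We use induction on $m$, the cases $m=0,1$ being clear. Put $\delta=\Phi_m(x,y)-\Phi_m(y,x)$. It is symmetric in the rapidities, so the simple poles at $u_s=u_{s'}$ cancel, and $\delta\prod_{s\neq s'}\bigl(1-\frac{qu_s}{tu_{s'}}\bigr)$ is a Laurent polynomial.

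Both $\zeta$ and $\omega$ equal $1$ at $0$ and at $\infty$. So as $u_m\to\infty$ we have $\Phi_m=-f_+(1+t)u_m\Phi_{m-1}+O(1)$, and $\delta$ is bounded by the inductive assumption. The same holds as $u_m\to0$.

Next let $u_2=u_1/t$. Since $\zeta(t)=\omega(t)=0$, only the colorings with $\sigma(1)=1$ and $\sigma(2)=2$ contribute. These two lines give the symmetric factor $\zeta(1/t)(x-f(u_1))(y-f(u_1))$. Their interaction with a third line does not depend on its color, because
$$
\omega(r)\,\zeta\bigl(1/(tr)\bigr)=\zeta(r)\,\omega(tr).
$$
So $\Phi_m$ becomes $\Phi_{m-2}$ times a symmetric factor, and $\delta$ vanishes.

Therefore $\delta/\prod_{s<s'}\omega(u_{s'}/u_s)$ is a Laurent polynomial which is bounded in each variable, so it does not depend on the rapidities. By polynomiality we may assume that $f_+f_-\neq0$. The substitution $u_s\mapsto f_-/(f_+tu_s)$ swaps $f(u_s)$ with $f(tu_s)$ and inverts all ratios of rapidities. It sends $\Phi_m(x,y)$ to $\Phi_m(y,x)$ and $\delta$ to $-\delta$, while preserving the product of the factors $\omega$. Hence $\delta=0$.
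\end{proof}

\begin{proof}[Proof of Theorem \ref{MacTheo}]
(1) If $f_+f_-\neq0$, then
$$
x_i-f(z)=-f_-z^{-1}(1-\gamma_{i,1}z)(1-\gamma_{i,2}z),\qquad\gamma_{i,1}+\gamma_{i,2}=\frac{x_i-f_0}{f_-},\quad\gamma_{i,1}\gamma_{i,2}=\frac{f_+}{f_-}.
$$
By Corollary \ref{anyWeight} with $d=2$, there is a row operator of weight $u\,\Pi(u)^2\bigl(x_i-f(t^{i-n}u)\bigr)$. Theorem \ref{mainTheo} then gives
$$
Z_\lambda(D)=\mathcal N_\lambda\prod_{s\in\lambda}u_s\Pi(u_s)^2\cdot I_\lambda(x_1,\dots,x_n\mid f).
$$
If $f_+f_-=0$, there is only one linear factor and we take $d=1$.

(2) By Lemma \ref{tableauLimit}, $K_\lambda I_\lambda$ is the limit of $\sum_\sigma W(\sigma)\prod_s\bigl(x_{\sigma(s)}-f(t^{\sigma(s)-n}u_s)\bigr)$. Fix the positions of all colors other than $i,i+1$. The remaining sum is a multiple of the sum from Lemma \ref{twoColors} for the Laurent polynomial $f(t^{i-n}u)$, with a coefficient independent of $x_i,x_{i+1}$. So $I_\lambda$ is symmetric. Its top component is read off from \eqref{defI}.

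(3) By symmetry we may put $x_{n+1-k}=f(q^{\mu_k}t^{1-k})$. Suppose that a tableau $T$ gives a nonzero term in \eqref{defI}, and set $k_j=n+1-T(1,j)$. The factor of the box $(1,j)$ shows that $\mu_{k_j}\neq j-1$. Since $\mu_{k_1}\leq\mu_{k_2}\leq\dots$, induction on $j$ gives $\mu_{k_j}\geq j$. The columns of $T$ strictly increase, so $k_j\geq\lambda'_j$. Thus $\mu'_j\geq\lambda'_j$ for all $j$.
\end{proof}

\begin{rem}
The two elementary families of \cite{Ok97} are covered as well. Given a sequence $(c_k)$, use Corollary \ref{anyWeight} to choose rows with $\Lambda_r(u_{(i,j)})=x_r-c_{j-i+r-n}$. Then $Z_\lambda/\mathcal N_\lambda$ is a tableau sum, which at $t=q$ has $\psi_T=1$ and equals the factorial Schur polynomial. Likewise, the choice $\Lambda_r(u_{(i,j)})=x_r-c_{j-1}$ at $t=1$ gives the factorial monomial polynomial. See \cite[(3.7), (4.1)]{Ok97} for these tableau formulae. The remaining cases in \cite{Ok97} are degenerations of the polynomials $I_\lambda$.
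\end{rem}

\subsection{Central elements}
Now take the horizontal line $V^{\otimes J}$, and let $\calL$ be built from the operator \eqref{Lhecke} with $w=1$. Let $\calL^-$ be the analogous product of $m$ operators $t^J\bT^-$, and let $K=\diag(t^{1-n},\dots,t^{-1},1)$. Define an operator on $V^{\otimes J}$ by the partial trace
$$
\mathbb S_\lambda=\mathcal N_\lambda^{-1}\,\tr_{V^{\otimes m}}\Bigl(K^{\otimes m}\,Y_\lambda\,(\calL^-)^{-1}\calL(u_\pi)\Bigr).
$$

\begin{theo}\label{centralTheo}
For each $\rho\in\Y^n$ with $|\rho|=J$, the operator $\mathbb S_\lambda$ acts on the Schur--Weyl component of $V^{\otimes J}$ labelled by $\rho$ as the scalar $I_\lambda(t^{1-n-\rho_1},t^{2-n-\rho_2},\dots,t^{-\rho_n}\mid u)$.
\end{theo}
\begin{proof}
The operator $Y_\lambda(\calL^-)^{-1}\calL$ comes from $H_{J+m}$ and commutes with $H_J$. The partial trace of $(1\otimes K)T$ over the second factor is the scalar $t^{1-n}$, and $H_{k+1}=H_k+H_kT_kH_k$. Hence $\mathbb S_\lambda$ lies in the image of $H_J$ and is central there. So it acts on each component by a scalar.

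Let $U$ be the multiplicity space of the irreducible $H_J$-module $\rho$ in $V^{\otimes J}$. The operators $\bT^\pm$ descend to maps $U\otimes V\to V\otimes U$. The weight space $U_\rho$ is one-dimensional, and each weight $A$ of $U$ satisfies $A_{\leq r}\leq\rho_{\leq r}$ for all $r$. This is the condition \eqref{dominance}. When the color $i$ of the vertical line does not change, $\bT^+$ and $t^J\bT^-$ act on the weight space $A$ by $t^{A_{>i}}$ and $t^{A_{\geq i}}$. So the proofs of Propositions \ref{RLL} and \ref{extremal} show that $\langle\rho|\calL|\rho\rangle$ is a row operator of weight $t^{\rho_{>i}}(1-ut^{\rho_i})$.

The operator $\bT^-$ never increases the color of the vertical line, so it never increases the sums $A_{\leq r}$. Therefore $\langle\rho|\calL^-=\diag(t^{\rho_{\geq i}})^{\otimes m}\langle\rho|$. We conclude that the scalar in question is $Z_\lambda(D)/\mathcal N_\lambda$ for a row operator $D$ of weight $\Lambda_i(u)=t^{i-n}(t^{-\rho_i}-u)$. It remains to apply Theorem \ref{mainTheo}.
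\end{proof}

\section{Interpolation $q$-Whittaker polynomials}\label{whit-sect}

In this section the colors $1,\dots,n$ are bosonic, the colors $n+1,\dots,2n$ are fermionic, and $\lambda\in\Y^n$. We write $\mathsf W_{\nu/\kappa}=P_{\nu/\kappa}(\,\cdot\,;q,0)$ for the $q$-Whittaker functions.

\subsection{Flagged tableau sums}
For $k=1,\dots,n-1$ take the row with $w=t^{-k-1/2}$ in which the colors $\leq2n-k$ are full and the other colors are empty. By \eqref{Lweights}, the component of its weight is proportional to $1-t^{k-1/2}u$ for a full color and to $1-t^{k+1/2}u$ for an empty color. So the product $D$ of these rows and a suitable twist has the weight
$$
\Lambda_i(u)=\Xi(u)\,x_i,\qquad\Lambda_{2n+1-r}(u)=-\,\Xi(u)\,a_r\,\frac{1-t^{n-1/2}u}{1-t^{r-1/2}u},\qquad1\leq i,r\leq n,
$$
where $\Xi(u)=\prod_{k=1}^{n-1}(1-t^{k-1/2}u)$.

\begin{theo}\label{WhitTheo}
The limit
$$
G_\lambda(x_1,\dots,x_n)=\lim_{t\to0}\ \frac{Z_\lambda(D)}{\mathcal N_\lambda\prod_{s\in\lambda}\Xi(u_s)}
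$$
exists and is a symmetric polynomial with the top homogeneous component $\mathsf W_\lambda(x_1,\dots,x_n)$. For $\mu\in\Y^n$ we have
$$
G_\lambda(a_1q^{\mu_1-\mu_2},a_2q^{\mu_2-\mu_3},\dots,a_nq^{\mu_n})=0\qquad\text{unless}\ \lambda\subset\mu.
$$
\end{theo}

By \cite[Section 5.4]{Kor22}, for generic $a_1,\dots,a_n$ a symmetric polynomial of degree $|\lambda|$ with this vanishing property is unique up to a scalar. So $G_\lambda$ is the interpolation $q$-Whittaker polynomial $\widetilde{\mathbb F}_\lambda(x\mid\mathcal A,\infty)$ of that paper, up to normalization.

We start the proof by computing the limit. At $u=q^{j-1}t^{1-i}$ with $i\leq n$, the fraction in $\Lambda_{2n+1-r}$ tends to $1$ if $i\leq r$ and to $0$ if $i>r$. Skew Macdonald functions are regular at $t=0$, so Theorem \ref{mainTheo} gives
\begin{equation}\label{flagged}
G_\lambda=\sum_{\lambda=\kappa^0\supset\kappa^1\supset\dots\supset\kappa^n}\mathsf W_{\kappa^n}(x_1,\dots,x_n)\prod_{r=1}^n\mathsf W_{\kappa^{r-1}/\kappa^r}[-a_r],
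\end{equation}
where $\kappa^{r-1}/\kappa^r$ is required to lie in the first $r$ rows. This proves the first statement of the theorem.

\subsection{Vertex operators and vanishing}
Define operators on symmetric functions by
$$
(\tau_ag)[X]=g[X-a],\qquad(B_rg)[X]=(-1)^r\,[z^r]\ \Bigl(\sum_{k\geq0}(-z)^ke_k[X]\Bigr)\,g\Bigl[X+\frac{1-q}{z}\Bigr],
$$
where $e_k$ is the elementary symmetric function and $[z^r]$ extracts the coefficient of $z^r$. Then
\begin{equation}\label{jing}
B_r\mathsf W_\kappa=\mathsf W_{\kappa+1^r}\qquad\text{for}\ \kappa\in\Y^r.
\end{equation}
Indeed, the duality \cite[VI, (5.1)]{Mac95} says that $\mathsf W_\kappa[-(1-q)Y]=(-1)^{|\kappa|}Q_{\kappa'}(Y;q)$, where $Q$ is the Hall--Littlewood function. Under this substitution \eqref{jing} becomes Jing's formula \cite{Jin91}
$$
Q_{(r,\kappa')}(Y;q)=[z^r]\ \prod_k\frac{1-qy_kz}{1-y_kz}\ Q_{\kappa'}[Y-z^{-1};q].
$$

At $t=0$ the coefficient \eqref{psi} is the product of $q$-binomial coefficients $\prod_i\binom{\nu_i-\nu_{i+1}}{\nu_i-\kappa_i}_q$. So if $\nu$ and $\kappa$ agree below row $r$, the function $\mathsf W_{\nu/\kappa}$ does not change when we delete from both partitions the rows below $r$ and the first $\nu_{r+1}$ columns. In \eqref{flagged} both $\kappa^{r-1}$ and $\kappa^r$ agree with $\lambda$ below row $r$. Put $\bar\kappa^r=(\kappa^r_1-\lambda_{r+1},\dots,\kappa^r_r-\lambda_{r+1})$. Then the $r$th factor of \eqref{flagged} is the coefficient of $\mathsf W_{\bar\kappa^r}$ in $\tau_{a_r}B_r^{\lambda_r-\lambda_{r+1}}\mathsf W_{\bar\kappa^{r-1}}$. Hence $G_\lambda=g^{(n)}_\lambda[x_1+\dots+x_n]$, where
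\begin{equation}\label{vertexOperator}
g^{(n)}_\lambda=\tau_{a_n}B_n^{\lambda_n}\ \tau_{a_{n-1}}B_{n-1}^{\lambda_{n-1}-\lambda_n}\cdots\tau_{a_1}B_1^{\lambda_1-\lambda_2}\cdot1.
\end{equation}

The vanishing in Theorem \ref{WhitTheo} is the case $M=0$ of the following statement.

\begin{prop}
Let $\lambda\in\Y^n$ and $m_1,\dots,m_n,M\in\Z_{\geq0}$. Then, for all $y_1,\dots,y_M$,
$$
g^{(n)}_\lambda\Bigl[\sum_{i=1}^na_iq^{m_i}-(1-q)\sum_{k=1}^My_k\Bigr]=0
$$
unless $\lambda_r\leq m_r+\dots+m_n+M$ for every $r=1,\dots,n$.
\end{prop}
\begin{proof}
We use induction on $n$, and for $n=0$ there is nothing to prove. Put $X=\sum_{i<n}x_i$ with $x_i=a_iq^{m_i}$. For a finite set $I$ let $Z_I=X-(1-q)\sum_{k\in I}y_k$, where the $y_k$ are independent variables. For any symmetric function $g$, the value $(-1)^n(B_ng)[Z_I]$ is the residue at $z=0$ of
$$
\prod_{i<n}(1-x_iz)\prod_{k\in I}\frac{1-qy_kz}{1-y_kz}\ g\Bigl[Z_I+\frac{1-q}z\Bigr]\frac{dz}{z^{n+1}}.
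$$
This form is regular at infinity, and its other poles are the simple poles at $z=1/y_k$. So $(B_ng)[Z_I]$ is a linear combination of the values $g[Z_{I\setminus\{k\}}]$ with $k\in I$. By iteration, $(B_n^{\lambda_n}g)[Z_I]$ is zero if $\lambda_n>|I|$, and otherwise it is a linear combination of the values $g[Z_{I'}]$ with $|I'|=|I|-\lambda_n$.

Now $g^{(n)}_\lambda=\tau_{a_n}B_n^{\lambda_n}g^{(n-1)}_{\bar\lambda}$, where $\bar\lambda_r=\lambda_r-\lambda_n$, and
$$
a_nq^{m_n}-a_n=-(1-q)(a_n+a_nq+\dots+a_nq^{m_n-1}).
$$
So the value in the statement is a specialization of the polynomial $(B_n^{\lambda_n}g^{(n-1)}_{\bar\lambda})[Z_I]$ with $|I|=M+m_n$. If this polynomial is nonzero, then $\lambda_n\leq m_n+M$. Moreover, the inductive assumption gives
$$
\lambda_r-\lambda_n\leq m_r+\dots+m_{n-1}+(M+m_n-\lambda_n)\qquad\text{for all}\ r<n,
$$
as required.
\end{proof}

\end{document}
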